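# A COMPARISON PROOF OF THE HALFIN–WHITT LIMIT FOR THE $G/GI/N$ QUEUE

Claude

*Autonomous unpublished manuscript*

> In this paper, we give a short proof of Reed's diffusion limit for the $G/GI/N$ queue [*Ann. Appl. Probab.* **19** (2009) 2211–2269]. As in the original theorem, the service time distribution needs only a finite mean. We first show that the process of entries into service solves an order-preserving equation with a comparison principle. We then trap this process between two curves taken from a finite nonrandom family. Along a nonrandom curve, departures are sums of independent indicators, and one fourth-moment inequality controls them. The argument requires no filtration of the queue, no Kiefer process and no preliminary fluid limit. It also yields Reed's fluid limit, and it allows arrivals to depend on service times.

**1. Introduction.** In this paper, we reprove the heavy traffic limit theorem for the $G/GI/N$ queue in the Halfin–Whitt regime. In this regime, the service time distribution $F$ is fixed and has mean one, the number of servers $N$ tends to infinity, and the arrival rate $N\rho^N$ satisfies
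$$\sqrt N(1-\rho^N)\to\beta\in\mathbb R .$$
The object of study is $\tilde Q^N=(Q^N-N)/\sqrt N$, where $Q^N(t)$ is the number of customers in the system at time $t$.

Halfin and Whitt [5] found the limit for exponential service times, and Puhalskii and Reiman [13] found it for phase-type service times. Mandelbaum and Momčilović [10] treated the virtual waiting time for finitely supported $F$ by a sample path analysis. The general case is due to Reed [14], Theorem 5.1, who proved that $\tilde Q^N$ converges to the solution of
$$\tilde Q(t)=\tilde M_Q(t)+\tilde Q_I(t)-\beta F_e(t)+\int_0^t\tilde Q^+(t-s)\,dF(s).\tag{1.1}$$
Here $\tilde Q_I$ is an infinite server limit, $\tilde M_Q$ comes from the initial condition and $F_e$ is the equilibrium distribution of $F$. Puhalskii and Reed [12] reworked the proof and extended the result to noncritical loading, a case we do not consider at the diffusion scale. Kaspi and Ramanan [7] obtained finer, infinite-dimensional limits under regularity assumptions on $F$.

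The proofs in [14] and [12], which are the two we know for arbitrary $F$, spend most of their effort on the process
$$N^{-1/2}\sum_i\bigl(1\{\sigma_i+\eta_i\le t\}-F(t-\sigma_i)\bigr),\tag{1.2}$$
where $\eta_i$ is the $i$th service time and $\sigma_i$ is the time at which that service begins. The summands are dependent, because $\sigma_i$ depends on earlier service times. Both papers handle this with the method of Krichagina and Puhalskii [9]. They establish martingale properties in filtrations built from the queue, prove a fluid limit, deduce tightness of (1.2), and identify its limit as an integral against the Kiefer process.

Our proof never estimates (1.2). We regard departures as the image of the cumulative entries into service under a random operator $S$, and use two properties of $S$.

1. It preserves order. Consequently, the entry process lies between any strict subsolution and any strict supersolution of the system equation (Proposition 2.1).
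2. At a nonrandom argument, it is a sum of independent terms. Consequently, it is easy to linearize there (Proposition 5.2).

Up to an arbitrarily small error, finitely many nonrandom curves supply the subsolution and the supersolution (Proposition 3.2). The choice among these curves depends on the sample path. This does no harm, since the linearization holds for all of them at once.

Several ingredients are borrowed. The equations of Section 2 are a rewriting of those in [14] and of (2.2) in [12]. The regulator map, and the use of the entry times $i/N$ as a reference, are from [14]. Monotonicity arguments for many-server queues go back to Kiefer and Wolfowitz [8], and Gamarnik and Goldberg [4] use comparisons to bound the steady state in the present regime. The principle that a monotone and consistent approximation converges is familiar from Barles and Souganidis [1]. The weighted norm in the Appendix is Bielecki's [2], and the symmetrization there is in the manner of Marcus and Zinn [11]. Our contribution is the comparison argument that replaces the analysis of (1.2).

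Section 2 contains the system equations and the comparison principle. Section 3 reduces the queue to the regulator map at an arbitrary scale. Sections 4 and 5 deduce the fluid and diffusion limits, Theorems 4.1 and 5.1, which are numbered as in [14]. Section 5 does not use Section 4. Section 6 concludes, and the Appendix proves two auxiliary results.

1.1. *Notation.* Let $D$ be the space of real functions on $[0,\infty)$ that are right continuous with left limits, with the Skorohod $J_1$ topology. Weak convergence is denoted by $\Rightarrow$. **Functions in $D$ are set equal to zero at negative arguments.** We write $e(t)=t$, $x^+=\max(x,0)$ and $\|x\|_T=\sup_{0\le t\le T}|x(t)|$. The statement $x^N=o_P(1)$ means that, for each $T$, $\|x^N\|_T$ is bounded by a random variable that tends to zero in probability.

Let $G=1-F$, $F_e(t)=\int_0^tG(s)\,ds$ and $\bar F_e=1-F_e$. For $x\in D$, set
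$$(x*F)(t)=\int_{[0,t]}x(t-s)\,dF(s),\qquad \int_0^tG(t-s)\,dx(s)=x(t)-(x*F)(t).$$
The second formula is integration by parts, with the mass $x(0)$ at the origin included. Dominated convergence shows that $x*F\in D$. Note that
$$1-1*F=G,\qquad e-e*F=F_e.\tag{1.3}$$

We use the Glivenko–Cantelli and Donsker theorems for i.i.d. samples, the Lindeberg central limit theorem, and the following textbook facts; see [3] and Chapter VI of [6], in particular Proposition VI.3.26.

- **(W1)** If the limit has continuous paths, the continuous mapping theorem applies to every measurable map that is continuous for locally uniform convergence. Adding $o_P(1)$ does not change a weak limit in $D$.
- **(W2)** Suppose that $x^N(0)=0$ and, for all $T,\varepsilon>0$,
$$\lim_{\delta\downarrow0}\limsup_N P\Bigl(\sup_{s,t\le T,\ |t-s|\le\delta}|x^N(t)-x^N(s)|>\varepsilon\Bigr)=0.$$
Then $\{x^N\}$ is tight in $D$, and its limit points have continuous paths.

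Finally, call $\{x^N\}$ *totally bounded in probability* if, for all $T,\varepsilon>0$, there is a finite nonrandom set $\mathcal G\subset D$ such that
$$\limsup_N P\Bigl(\min_{g\in\mathcal G}\|x^N-g\|_T>\varepsilon\Bigr)\le\varepsilon.\tag{1.4}$$
This property is preserved by adding $o_P(1)$. It is also preserved by applying to two such sequences a map that is Lipschitz in each $\|\cdot\|_T$. It holds whenever $x^N\Rightarrow x$ with $x$ continuous. Indeed, separability of $C[0,T]$ gives a finite $\mathcal G$ with $P(\min_g\|x-g\|_T\ge\varepsilon)\le\varepsilon$, and (W1) then gives (1.4).

**2. System equations and a comparison principle.** In this section, we fix $N$ and write the queue as a fixed point problem.

At time $0-$, there are $Q_0$ customers, of whom $\min(Q_0,N)$ are in service. Their residual service times are the first terms of an i.i.d. sequence $\{\tilde\eta_i\}$ with distribution $F_0$ and tail $\bar F_0=1-F_0$. The number of arrivals in $[0,t]$ is $A(t)$. Service is first come first served, and no server idles while a customer waits. The $i$th customer to enter service after $0-$ has service time $\eta_i\ge0$, where the $\eta_i$ are i.i.d. with distribution $F$ and mean one. We allow $F$ to have atoms, including one at zero. As in [14] and [12], the primitives $Q_0$, $A$, $\{\tilde\eta_i\}$ and $\{\eta_i\}$ are independent.

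Set
$$R(t)=(Q_0-N)^++A(t),\qquad B(t)=N-\sum_{i=1}^{\min(Q_0,N)}1\{\tilde\eta_i>t\}.$$
Thus $R$ counts the customers who have asked to enter service, and $B$ counts the servers not occupied by a service that was under way at $0-$. Let $K(t)$ be the number of entries into service in $[0,t]$, and let $Q(t)$ be the number of customers in the system. Since $(Q-N)^+$ customers are waiting,
$$K=R-(Q-N)^+.\tag{2.1}$$

Extend $\{\eta_i\}$ to an i.i.d. sequence indexed by $\mathbb Z$. For $u\in D$, define
$$(Su)(t)=\sum_{i\in\mathbb Z}\bigl(1\{i\le u(t-\eta_i)\}-1\{i\le0\}\bigr).\tag{2.2}$$
The indices $i\le0$ serve only to let $u$ take negative values. For $t\le T$, only the indices $|i|\le\|u\|_T$ contribute. If $u\le v$ on $[0,T]$, then $Su\le Sv$ on $[0,T]$. For nonrandom $u$, we have $E(Su)(t)=E\lfloor u(t-\eta_1)\rfloor$, and so
$$|E(Su)-u*F|\le1.\tag{2.3}$$

The $i$th customer to enter service has left by time $t$ exactly when $i\le K(t-\eta_i)$. Hence $SK$ counts the departures of these customers, and
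$$Q-N=R-B-SK.\tag{2.4}$$

Now fix a nonrandom centering $m\in D$ and a scale $r>0$, and put
$$q=\frac{Q-N}{r},\quad k=\frac{K-m}{r},\quad a=\frac{R-m}{r},\quad b=\frac{B+Sm-m}{r},\quad Lf=\frac{S(m+rf)-Sm}{r}.\tag{2.5}$$
With $\Phi f=\min(a,\,b+Lf)$, equations (2.4) and (2.1) become
$$q=a-b-Lk,\qquad k=a-q^+=\Phi k.\tag{2.6}$$

The following comparison principle holds on every sample path.

PROPOSITION 2.1. *If $f,g\in D$ satisfy $f-\Phi f+1/r\le g-\Phi g$ on $[0,T]$, then $f\le g$ on $[0,T]$.*

PROOF. Let $u=m+rf$ and $v=m+rg$. Only finitely many indices contribute to $Su$ or $Sv$ on $[0,T]$. Choose $h>0$ smaller than every positive $\eta_i$ with such an index.

Suppose that the set $\{t\le T:u(t)>v(t)\}$ is nonempty, and choose a point $t$ in it within $h$ of its infimum. A contributing index with $\eta_i>0$ then satisfies $u(t-\eta_i)\le v(t-\eta_i)$. So only indices with $\eta_i=0$ can make a positive contribution to $(Su-Sv)(t)$, and
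$$(Su-Sv)(t)\le\#\{i\in\mathbb Z:v(t)<i\le u(t)\}<u(t)-v(t)+1.$$
The right-hand side is positive. Dividing by $r$, we obtain
$$(\Phi f-\Phi g)(t)\le\bigl((Lf-Lg)(t)\bigr)^+<f(t)-g(t)+1/r,$$
which contradicts the hypothesis. $\square$

To handle the random number of terms in $B$, we also record a consequence of the Glivenko–Cantelli theorem:
$$\Gamma_n:=\max_{j\le n}\,\sup_{t\ge0}\Bigl|\sum_{i=1}^j\bigl(1\{\tilde\eta_i>t\}-\bar F_0(t)\bigr)\Bigr|=o(n)\qquad\text{a.s.}\tag{2.7}$$

**3. Regulator map results.** In this section, we show that the random operator $L$ in (2.6) may be replaced by convolution with $F$, provided that this can be done at each fixed argument.

Let $w(t)=\exp(t)$ for $t\ge0$, and let $\gamma=E\exp(-\eta_1)$. Since $F(0)<1$,
$$\gamma<1\qquad\text{and}\qquad w*F\le\gamma w.\tag{3.1}$$
The map $\varphi$ below is the map $\varphi_F^0$ of [14]. Its properties follow from (3.1) by a contraction argument, given in the Appendix.

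PROPOSITION 3.1. *For each $x\in D$, the equation $z=x+z^+*F$ has exactly one solution $z=\varphi(x)$ in $D$. The map $\varphi$ is measurable and is Lipschitz in each $\|\cdot\|_T$.*

Define
$$\psi(a,b)=\varphi(a-a*F-b).$$
If $z=\psi(a,b)$ and $y=a-z^+$, then
$$z=a-b-y*F,\qquad y=\min(a,\,b+y*F).\tag{3.2}$$
These are the equations (2.6) with convolution in place of $L$.

Now consider a sequence of queues indexed by $N$, with centerings $m^N$ and scales $r^N\to\infty$. The next result is the main step of the paper.

PROPOSITION 3.2. *Suppose that:*

(i) *$L^Nf-f*F=o_P(1)$ for each $f=c1_J$, where $c\ne0$ and $J=[t_1,t_2)\subset[0,\infty)$ is bounded;*

(ii) *$\{a^N\}$ and $\{b^N\}$ are totally bounded in probability.*

*Then $q^N-\psi(a^N,b^N)=o_P(1)$.*

PROOF. We first extend (i) to every nonrandom $f\in D$. If two functions are never both nonzero, then $L^N$ is additive on them, term by term in (2.2). So (i) holds for step functions. Given $f\in D$ and $T,\varepsilon>0$, choose step functions with $f_1\le f\le f_2\le f_1+\varepsilon$ on $[0,T]$. Both $L^N$ and convolution preserve order, so
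$$\|L^Nf-f*F\|_T\le\varepsilon+\max_{j=1,2}\|L^Nf_j-f_j*F\|_T.$$
This proves the extension.

Next, let $z^N=\psi(a^N,b^N)$ and $y^N=a^N-(z^N)^+$. By (ii) and Proposition 3.1, $\{y^N\}$ is totally bounded in probability. Fix $T,\varepsilon>0$ and a finite set $\mathcal G$ as in (1.4) for this sequence. For $g\in\mathcal G$, set
$$g_\pm=g\pm\kappa w,\qquad\text{where }\kappa=\frac{4\varepsilon}{1-\gamma}.$$
These are finitely many nonrandom functions. Hence, for large $N$, we have $1/r^N\le\varepsilon$ and, with probability at least $1-2\varepsilon$, some $g\in\mathcal G$ satisfies
$$\|y^N-g\|_T\le\varepsilon\qquad\text{and}\qquad\|L^Ng_\pm-g_\pm*F\|_T\le\varepsilon.$$

Fix such a sample path and such a $g$, drop the index $N$, and work on $[0,T]$. By (3.1),
$$|Lg_\pm-y*F|\le2\varepsilon+\gamma\kappa w.\tag{3.3}$$
Comparing $\Phi g_\pm=\min(a,b+Lg_\pm)$ with the formula for $y$ in (3.2), and using $(1-\gamma)\kappa w\ge4\varepsilon$, we get
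$$|\Phi g_\pm-g|\le|\Phi g_\pm-y|+\varepsilon\le3\varepsilon+\gamma\kappa w\le\kappa w-\varepsilon.$$
Therefore
$$g_--\Phi g_-\le-\varepsilon,\qquad k-\Phi k=0,\qquad g_+-\Phi g_+\ge\varepsilon.$$
Two applications of Proposition 2.1 give $g_-\le k\le g_+$, and hence $Lg_-\le Lk\le Lg_+$. By (2.6), (3.2) and (3.3),
$$|q-z|=|Lk-y*F|\le2\varepsilon+\gamma\kappa w\le\frac{4\varepsilon\exp(T)}{1-\gamma}.$$
Since $\varepsilon$ was arbitrary, the result follows. $\square$

**4. Fluid limit results.** In this section, we apply Proposition 3.2 with $m^N=0$ and $r^N=N$. The distribution $F_0$ is arbitrary. Write $\bar Q^N=Q^N/N$, $\bar Q_0^N=Q_0^N/N$ and $\bar A^N=A^N/N$.

THEOREM 4.1 (Reed [14]). *Suppose that $(\bar Q_0^N,\bar A^N)\Rightarrow(\bar Q_0,\bar A)$, where $\bar A$ has continuous paths. Then $\bar Q^N\Rightarrow\bar Q$, the unique solution in $D$ of*
$$\bar Q(t)=\min(\bar Q_0,1)\bar F_0(t)+(\bar Q_0-1)^+G(t)+\int_0^tG(t-s)\,d\bar A(s)+\int_0^t(\bar Q(t-s)-1)^+\,dF(s).\tag{4.1}$$

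PROOF. For $f=c1_J$, we have $L^Nf(t)=\operatorname{sgn}(c)N^{-1}\sum_i1\{t-\eta_i\in J\}$, where the sum is over a nonrandom set of $N|c|+O(1)$ indices. Condition (i) thus follows from the Glivenko–Cantelli theorem. By (2.5) and (2.7),
$$a^N=(\bar Q_0^N-1)^++\bar A^N,\qquad b^N=1-\min(\bar Q_0^N,1)\bar F_0+o_P(1).$$
The first sequence has a continuous weak limit. In the second, the coefficient of $\bar F_0$ lies in $[0,1]$. So (ii) holds as well. Propositions 3.1 and 3.2 and (W1) now give
$$\bar Q^N-1\Rightarrow\psi\bigl((\bar Q_0-1)^++\bar A,\ 1-\min(\bar Q_0,1)\bar F_0\bigr).$$
Call the right-hand side $\bar Q-1$. By (1.3), the equation defining it is (4.1). $\square$

**5. Diffusion limit results.** In this section, we apply Proposition 3.2 with $m^N=Ne$ and $r^N=\sqrt N$, so that $q^N=\tilde Q^N$. We treat in turn the arrivals, the initial customers and the service times.

5.1. *The Halfin–Whitt regime.* Assume that
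$$\tilde A^N:=\frac{A^N-N\rho^Ne}{\sqrt N}\Rightarrow\tilde\xi\qquad\text{and}\qquad\sqrt N(1-\rho^N)\to\beta\in\mathbb R,\tag{5.1}$$
where $\tilde\xi$ is any process with continuous paths. It need not be Gaussian or vanish at zero. With $\tilde Q_0^N=(Q_0^N-N)/\sqrt N$, definition (2.5) gives
$$a^N=(\tilde Q_0^N)^++\tilde A^N-\sqrt N(1-\rho^N)e.\tag{5.2}$$

5.2. *Initial conditions.* Assume that
$$F_0=F_e\qquad\text{and}\qquad\tilde Q_0^N\Rightarrow\tilde Q_0.\tag{5.3}$$
By Donsker's theorem,
$$W^N:=N^{-1/2}\sum_{i=1}^N\bigl(1\{\tilde\eta_i>\cdot\}-\bar F_e\bigr)\Rightarrow\tilde W_0(F_e),\tag{5.4}$$
where $\tilde W_0$ is a Brownian bridge. The limit is continuous because $F_e$ is. From the definition of $B^N$,
$$\frac{B^N-NF_e}{\sqrt N}=-\min(\tilde Q_0^N,0)\bar F_e-W^N+N^{-1/2}\sum_{Q_0^N<i\le N}\bigl(1\{\tilde\eta_i>\cdot\}-\bar F_e\bigr).\tag{5.5}$$
Fix $c>0$ and read the indices of the last sum downward from $N$. On the event $\{\tilde Q_0^N\ge-c\}$, this sum is uniformly bounded by a random variable distributed as $\Gamma_{\lfloor c\sqrt N\rfloor}$. By (2.7) and the tightness of $\{\tilde Q_0^N\}$, the last term of (5.5) is therefore $o_P(1)$.

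5.3. *Weak convergence results.* We use one maximal inequality, which is proved in the Appendix.

LEMMA 5.1. *Let $I_1,\dots,I_n$ be independent random intervals of the form $[\alpha_i,\omega_i)$, possibly empty and possibly with $\omega_i=\infty$. Let $\nu(t)=\sum_i1\{t\in I_i\}$. If $V$ is a compact interval and $\mu$ is the expected number of the $I_i$ that meet $V$, then*
$$E\sup_{t\in V}|\nu(t)-E\nu(t)|^4\le C(1+\mu)^2,$$
*where $C$ is an absolute constant.*

To bound $\mu$, observe that every interval $V$, of length $|V|$, satisfies
$$\sum_{i\in\mathbb Z}P(i/N+\eta_i\in V)=E\,\#\{i\in\mathbb Z:i/N+\eta_1\in V\}\le N|V|+1.\tag{5.6}$$
This bound is the reason that no regularity of $F$ is needed.

Our first application concerns the fluctuations of $S(Ne)$. Set
$$M^N(t)=N^{-1/2}\sum_{1\le i\le Nt}\bigl(F(t-i/N)-1\{i/N+\eta_i\le t\}\bigr),$$
so that $S(Ne)=E\,S(Ne)-\sqrt N M^N$. The limit of $M^N$ is a special case of the infinite server limit in [9]. Since the summands are independent, it has a direct proof.

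PROPOSITION 5.1. *We have $M^N\Rightarrow\tilde M_2$, where $\tilde M_2$ is a continuous centered Gaussian process with*
$$E[\tilde M_2(s)\tilde M_2(t)]=\int_0^sF(s-u)G(t-u)\,du,\qquad s\le t.$$

PROOF. The covariance of $M^N(s)$ and $M^N(t)$ is $N^{-1}\sum_{1\le i\le Ns}F(s-i/N)G(t-i/N)$. This is a Riemann sum for a product of bounded monotone functions, so it converges to the stated integral. The summands of $M^N$ are independent, centered and bounded by $N^{-1/2}$. The finite-dimensional distributions therefore converge by Lindeberg's theorem.

For tightness, let $V=[s,s+\delta]$. For $1\le i\le N(s+\delta)$, take $I_i=[i/N+\eta_i,\infty)$ if $i/N+\eta_i>s$, and $I_i=\varnothing$ otherwise. Lemma 5.1 and (5.6) give
$$E\sup_{t\in V}|M^N(t)-M^N(s)|^4\le C(\delta+2/N)^2.$$
Cover $[0,T]$ by $\lceil T/\delta\rceil$ consecutive intervals of this kind. On the event in (W2), one of the corresponding suprema exceeds $\varepsilon/3$. The upper limit of the probability of that event is thus at most $C\lceil T/\delta\rceil\delta^2(3/\varepsilon)^4$, which tends to zero with $\delta$. $\square$

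Our second application verifies condition (i) of Proposition 3.2.

PROPOSITION 5.2. *For $f=c1_J$ as in Proposition 3.2, $L^Nf-f*F=o_P(1)$.*

PROOF. For $i\in\mathbb Z$, let
$$J_i=\begin{cases}J\cap[\,i/N-c/\sqrt N,\ i/N\,),&c>0,\\[2pt] J\cap[\,i/N,\ i/N+|c|/\sqrt N\,),&c<0.\end{cases}$$
This is the set of $s\ge0$ at which $1\{i\le Ns+\sqrt Nf(s)\}$ and $1\{i\le Ns\}$ differ. Only finitely many $J_i$ are nonempty, and
$$L^Nf(t)=\operatorname{sgn}(c)\,N^{-1/2}\sum_i1\{t\in\eta_i+J_i\}.$$

Let $V$ be a compact interval of length $N^{-1/2}$. The interval $\eta_i+J_i$ can meet $V$ only if $i/N+\eta_i$ is within $|c|N^{-1/2}$ of $V$. By (5.6), Lemma 5.1 applies with $\mu\le(1+2|c|)\sqrt N+1$. Covering $[0,T]$ by $\lceil T\sqrt N\rceil$ such intervals, we obtain
$$E\|L^Nf-EL^Nf\|_T^4\le\lceil T\sqrt N\rceil\,\frac{C\bigl((1+2|c|)\sqrt N+2\bigr)^2}{N^2}=O(N^{-1/2}).$$
Finally, $|EL^Nf-f*F|\le2/\sqrt N$ by (2.3). $\square$

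We can now state and prove the main result. Take $\tilde Q_0$, $\tilde\xi$, $\tilde W_0$ and $\tilde M_2$ to be independent. In the notation of [14], set
$$\tilde M_1(t)=\int_0^tG(t-s)\,d\tilde\xi(s),\qquad\tilde M_Q=\tilde Q_0^+(G-\bar F_e),$$
$$\tilde Q_I=\tilde Q_0\bar F_e+\tilde W_0(F_e)+\tilde M_1+\tilde M_2.$$

THEOREM 5.1 (Reed [14]). *Let $F$ be any distribution on $[0,\infty)$ with mean one, and assume (5.1) and (5.3). Then, in $D$,*
$$\tilde Q^N\Rightarrow\varphi(\tilde M_Q+\tilde Q_I-\beta F_e).$$
*In other words, $\tilde Q^N$ converges to the unique solution of (1.1).*

PROOF. The four primitives are independent, so (5.1), (5.3), (5.4) and Proposition 5.1 give
$$(\tilde Q_0^N,\tilde A^N,W^N,M^N)\Rightarrow(\tilde Q_0,\tilde\xi,\tilde W_0(F_e),\tilde M_2).\tag{5.7}$$
By (2.3) and (1.3), $E\,S(Ne)$ differs from $N(e-F_e)$ by at most one. Together with (2.5) and (5.5), this yields
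$$b^N=-\min(\tilde Q_0^N,0)\bar F_e-W^N-M^N+o_P(1).$$
Combining this with (5.2) and (5.7), we get $(a^N,b^N)\Rightarrow(a,b)$, where
$$a=\tilde Q_0^++\tilde\xi-\beta e,\qquad b=-\min(\tilde Q_0,0)\bar F_e-\tilde W_0(F_e)-\tilde M_2.$$
Both limits are continuous, so condition (ii) of Proposition 3.2 holds. Condition (i) is Proposition 5.2. Hence, by Propositions 3.1 and 3.2 and (W1),
$$\tilde Q^N=\psi(a^N,b^N)+o_P(1)\Rightarrow\varphi(a-a*F-b).$$
Finally, (1.3) shows that
$$a-a*F-b=\tilde Q_0^+G+\tilde M_1-\beta F_e+\min(\tilde Q_0,0)\bar F_e+\tilde W_0(F_e)+\tilde M_2=\tilde M_Q+\tilde Q_I-\beta F_e.\qquad\square$$

Independence between the four primitives was used only to obtain (5.7). The same proof therefore gives the following extension.

COROLLARY 5.1. *Let $\{\tilde\eta_i\}$ and $\{\eta_i\}$ each be i.i.d. as above, but allow arbitrary dependence between $Q_0^N$, $A^N$, $\{\tilde\eta_i\}$ and $\{\eta_i\}$. Assume (5.1) and (5.3), and suppose that (5.7) holds with some joint law for the limit. Then the conclusion of Theorem 5.1 holds under that joint law.*

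**6. Conclusion.** We have derived both limit theorems of [14] from one comparison principle. The feedback from service times to entry times is handled path by path, and probability estimates are needed only for sums of independent indicators.

Propositions 2.1 and 3.2 do not use the independence of the service times. Extending the theorem to a stationary dependent service sequence therefore comes down to proving analogues of (5.7) and Proposition 5.2. Both are statements about the primitives alone, and it would be of interest to know the weakest dependence conditions under which they hold.

## APPENDIX

Here we prove Proposition 3.1 and Lemma 5.1.

PROOF OF PROPOSITION 3.1. The space $D[0,T]$ is complete under the norm $\|z/w\|_T$. By (3.1) and the inequality $|z_1^+-z_2^+|\le|z_1-z_2|$, the map $z\mapsto x+z^+*F$ is a contraction with constant $\gamma$ in this norm. It has a unique fixed point, and by uniqueness the fixed points for different $T$ agree. Subtracting the equations for $x_1$ and $x_2$ gives
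$$\|\varphi(x_1)-\varphi(x_2)\|_T\le\frac{\exp(T)}{1-\gamma}\,\|x_1-x_2\|_T.$$

The Borel $\sigma$-field of $D$ is generated by the coordinates, and $(x,s)\mapsto x(s)$ is jointly measurable by right continuity. Fubini's theorem then shows that $x\mapsto x*F$ is measurable. Hence each Picard iterate is a measurable function of $x$, and so is their limit $\varphi(x)$. $\square$

PROOF OF LEMMA 5.1. All paths below are right continuous, so their suprema over $V$ are measurable. Let $\{I_i'\}$ be an independent copy of $\{I_i\}$, and let $\{\theta_i\}$ be independent fair signs, independent of both families. By Jensen's inequality and the symmetry of the differences $1_{I_i}-1_{I_i'}$,
$$E\sup_V|\nu-E\nu|^4\le E\sup_V\Bigl|\sum_i\theta_i(1_{I_i}-1_{I_i'})\Bigr|^4\le16\,E\sup_V\Bigl|\sum_i\theta_i1_{I_i}\Bigr|^4.$$

Condition on the intervals, discard those that miss $V$, and let $\ell$ be the number that remain. For $t\in V$,
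$$\sum_i\theta_i1_{I_i}(t)=\sum_i\theta_i1\{\alpha_i\le t\}-\sum_i\theta_i1\{\omega_i\le t\}.$$
After its endpoints are sorted, each sum on the right is a partial sum of a simple random walk with $\ell$ steps. The final position of such a walk has fourth moment at most $3\ell^2$. By Doob's inequality, its maximal absolute value has fourth moment at most $3(4/3)^4\ell^2$. Thus
$$E\sup_V|\nu-E\nu|^4\le16^2\cdot3\,(4/3)^4\,E\ell^2.$$
Since $\ell$ is a sum of independent indicators with total mean $\mu$, we have $E\ell^2\le\mu+\mu^2\le(1+\mu)^2$. $\square$
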